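\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[The Malliavin derivative of entropy solutions]
{On the Malliavin derivative of entropy solutions\\ to stochastic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

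\begin{document}

\begin{abstract}
We develop a Malliavin calculus for scalar conservation laws with
multiplicative Brownian forcing that remains valid after shocks have formed, in
any dimension and without convexity of the flux. The Malliavin derivative of the
entropy solution exists as a measure, obeys Vol'pert's chain rule, and solves
the linearized stochastic continuity equation with Rankine--Hugoniot
coefficients. This answers a question of Karlsen and Storr\o{}sten. For
nondegenerate noise the Malliavin derivative dominates the spatial gradient.
As a result, a solution with shocks belongs to $\D^{\theta,2}$ exactly when
$\theta<1/2$, whereas its one-point distribution function is H\"older continuous
of every order below one. For convex flux in one dimension we prove uniqueness
of nonnegative solutions to the continuity equation and a Feynman--Kac formula.
\end{abstract}

\maketitle
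\tableofcontents

\section{Introduction}\label{sec:Intro}

Malliavin calculus describes how the solution of a stochastic equation responds
to a change in the noise. It is the main tool for studying the laws of solutions
to parabolic stochastic PDEs, and it starts from the linearized equation. For a
conservation law this starting point is in doubt. Solutions develop shocks, the
shocks move with the noise, and the linearized equation has discontinuous
coefficients exactly where its solution concentrates.

We study this problem for the equation
\begin{equation}\label{eq:SCL}
 \left\{\begin{aligned}
 du+\nabla\cdot f(u)\,dt&=\sigma(x,u)\cdot dW(t), &&(t,x)\in(0,T)\times\T,\\
 u(0,x)&=u^0(x), &&x\in\T,
 \end{aligned}\right.
\end{equation}
where $\T=\R^d/\mathbb{Z}^d$, $W$ is a Brownian motion in $\R^m$, and
$u^0\in BV(\T)\cap L^\infty(\T)$ is deterministic. Throughout the paper,
\begin{gather}
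 f\in C^\infty(\R;\R^d)\text{ has bounded derivatives of all orders $\ge1$},
 \tag{$\mathcal{A}_f$}\label{ass:f}\\
 \sigma\in C^\infty(\T\times\R;\R^m)\text{ has bounded derivatives of all orders $\ge1$}.
 \tag{$\mathcal{A}_\sigma$}\label{ass:s}
\end{gather}

The well-posedness of \eqref{eq:SCL} is well understood. Additive noise was
treated in \cite{EKMS,Kim}, and multiplicative noise by Feng and Nualart
\cite{FN}, Debussche and Vovelle \cite{DV}, and Bauzet, Vallet, and Wittbold
\cite{BVW}. Karlsen and Storr\o{}sten \cite{KS} brought Malliavin calculus into
this theory, through an entropy condition with random Kru\v{z}kov constants.
They observed that $w=D_s^ku$, the derivative with respect to the $k$-th
Brownian motion at time $s$, should solve
\begin{equation}\label{eq:formal}
 dw+\nabla\cdot\bigl(f'(u)w\bigr)\,dt=w\,\partial_2\sigma(x,u)\cdot dW(t),
 \qquad w(s)=\sigma_k(x,u(s)),
\end{equation}
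and they proved this for the viscous approximations. They left open whether the
entropy solution is Malliavin differentiable, in what sense \eqref{eq:formal}
can be solved, and whether the viscous derivatives obey estimates that are
independent of the viscosity.

We are not aware of later answers. The density results for the stochastic
Burgers equation that we know of, such as \cite{OT}, use positive viscosity. For
the inviscid Burgers equation with additive noise one has the Lax--Oleinik
formula \cite{EKMS}, but it has no counterpart for \eqref{eq:SCL}. In the
deterministic case, the linearization at a solution with shocks has been
studied mainly for convex flux in one dimension, see LeFloch \cite{LeFloch},
Bouchut and James \cite{BJ1,BJ2}, and Ulbrich \cite{Ulbrich}.

An example shows what to expect. For $f(u)=u^2/2$ and $\sigma=1$ we have
$u(t,x)=W(t)+v(t,x-\int_0^tW\,dr)$, where $v$ solves the deterministic Burgers
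equation. Formally,
\begin{equation}\label{eq:example}
 D_su(t)=1-(t-s)\,\partial_xu(t).
\end{equation}
This is a measure with an atom at every shock. The purpose of this paper is to
show that the features of \eqref{eq:example} persist when no formula and no
symmetry is available.

\begin{itemize}
\item[(1)] The derivative $D_su(t)$ exists as a measure, and it is the weak
limit of the viscous derivatives. It obeys a chain rule and solves
\eqref{eq:formal}, provided that on a shock $f'(u)$ and $\partial_2\sigma(x,u)$
are read as the difference quotients $[f]/[u]$ and $[\sigma]/[u]$
(Theorem~\ref{thm:exist}). No convexity or nondegeneracy is needed.
\item[(2)] If one component of the noise is uniformly positive and $u^0$ is
Lipschitz, the Malliavin derivative dominates the spatial gradient. Then
\emph{every} shock destroys Malliavin differentiability in the usual sense, and
the exact order of smoothness on Wiener space is $1/2$. The same domination
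shows that $P(u(t,x)>\xi)$ has first derivatives in every $L^p$, $p<\infty$.
Thus shocks leave no discontinuity in the one-point law
(Theorem~\ref{thm:reg}).
\item[(3)] If $d=1$, $f''>0$, and $u^0$ is Lipschitz, then \eqref{eq:formal}
has at most one nonnegative solution. It is given by a Feynman--Kac formula
along generalized characteristics (Theorem~\ref{thm:uniq}).
\end{itemize}

Let us explain informally where the estimates come from. By
\eqref{eq:example}, solutions of \eqref{eq:formal} can be bounded only in $L^1$,
a space that is badly suited to stochastic integrals. However, all solutions
concentrate in the same way. We therefore fix one positive solution $\rho$ and
measure any other solution $w$ by
\begin{equation}\label{eq:functional}
 \int_{\T}\abs{\frac{w}{\rho}}^p\rho\,dx .
\end{equation}
Both the compression and the multiplicative noise cancel in the quotient
$w/\rho$. Moreover, the vector $(1,\nabla u)$ solves the same linear equation,
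with source terms that are bounded by the vector itself. Hence
\eqref{eq:functional} obeys a closed estimate for $w=(1,\nabla u)$, uniformly in
the viscosity, and this in turn controls $w=D_su$. For nondegenerate noise,
$\rho$ can finally be replaced by a Malliavin derivative of $u$, which can be
integrated by parts.

Functionals like \eqref{eq:functional} are the general relative entropies of
Michel, Mischler, and Perthame \cite{MMP}. Without noise, the estimate for
$(1,\nabla u)/\rho$ corresponds to the Sobolev bounds on the level-set function
in Brenier's Hilbertian formulation \cite{Brenier}. For $\sigma$ independent of
$x$, the spatial $BV$ bound is due to Chen, Ding, and Karlsen \cite{CDK}, and
our estimate \eqref{eq:rotation} is close to their continuous dependence result.
Schwab and Tokareva \cite{ST} showed that a random initial shock position can
produce regular statistics; here the regularity is produced by the forcing.
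The proof of (3) adapts the superposition argument for continuity equations
\cite{AC}.

We do not prove uniqueness for \eqref{eq:formal} in several dimensions, for
nonconvex flux, or among signed measures. In those cases $D_su$ is singled out
by the Malliavin integration by parts formula and by the viscous limit.

Section~\ref{sec:Entropy} fixes the framework, and Section~\ref{sec:Viscous}
contains the uniform estimates. The results (1), (2), and (3) are proved in
Sections~\ref{sec:Exist}, \ref{sec:Reg}, and~\ref{sec:Uniq}. The standard facts
that we use are stated in Section~\ref{sec:App}.

\section{Entropy solutions}\label{sec:Entropy}

Let $(\Omega,\F,P)$ be the canonical Wiener space of $W$, with its completed
filtration $\{\F_t\}$, and set $H=L^2([0,T];\R^m)$. We follow \cite{Nualart} for
the Malliavin derivative $D_s=(D^1_s,\dots,D^m_s)$ and the space $\D^{1,2}$. For
$h\in H$ we write $D_hF=\inner{DF}{h}_H$, so that
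\begin{equation}\label{eq:IBP}
 E[D_hF]=E[F\,W(h)],\qquad W(h)=\int_0^Th\cdot dW .
\end{equation}
Let $\Pi_n$ be the projection on the $n$-th Wiener chaos. For $\theta\ge0$, the
space $\D^{\theta,2}(L^2)$ consists of the $L^2(\T)$-valued random variables $F$
with $\sum_n(1+n)^\theta E\norm{\Pi_nF}_2^2<\infty$. The total variation norm of
a measure $\mu$ is $\norm{\mu}$, and $\inner{\mu}{\varphi}=\int\varphi\,d\mu$.
Integrals without a domain are taken over $\T$. Constants $C$ never depend on
the viscosity $\varepsilon$.

An entropy solution of \eqref{eq:SCL} is a predictable process satisfying
\[
 dS(u)+\nabla\cdot Q(u)\,dt\le \tfrac12S''(u)\abs{\sigma(x,u)}^2dt
 +S'(u)\sigma(x,u)\cdot dW
\]
in the sense of distributions, with initial value $S(u^0)$, for all convex $S$
with $S',S''$ bounded and $Q'=S'f'$. We use only that it is the limit of the
solutions to
\begin{equation}\label{eq:visc}
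 d\ue+\nabla\cdot f(\ue)\,dt=\varepsilon\Delta\ue\,dt+\sigma(x,\ue)\cdot dW,
 \qquad \ue(0)=u^0\star J_\varepsilon,
\end{equation}
where $J_\varepsilon$ is a standard mollifier. The following facts are known. See
\cite{Hofmanova} and \cite{DV} for (i) and (ii), and \cite[Proposition~3.7]{KS}
for (iii); the weighted spaces of \cite{KS} contain the periodic functions.

\begin{proposition}\label{prop:known}
Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:visc} has a unique solution. Its paths belong to
$C([0,T];C^k(\T))$ for every $k$, and
$\sup_{\varepsilon,t}E\norm{\ue(t)}_p^p<\infty$.
\item[(ii)] $\ue\to u$ in $L^p(\Omega\times(0,T)\times\T)$. The limit $u$ has
continuous paths in $L^p(\T)$, and for $\varphi\in C^1(\T)$,
\begin{equation}\label{eq:weak}
 \inner{u(t)}{\varphi}=\inner{u^0}{\varphi}
 +\int_0^t\!\!\int f(u)\cdot\nabla\varphi\,dx\,dr
 +\int_0^t\Bigl(\int\sigma(x,u)\varphi\,dx\Bigr)\cdot dW(r).
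\end{equation}
\item[(iii)] $\ue(t)\in\D^{1,2}(L^2)$, and $D_s\ue(t)=0$ for $s>t$. For
a.a.~$s$, the process $t\mapsto D_s\ue(t)$, $t\ge s$, solves the linearization
of \eqref{eq:visc} with initial value $\sigma(x,\ue(s))$.
\end{itemize}
\end{proposition}

Next we give a meaning to the coefficients in \eqref{eq:formal}. For
$v\in BV(\T)$, let $v^-\le v^+$ be its approximate lower and upper limits, and
let $v_*\le v^*$ be its essential lower and upper limits. For $d=1$ the two
pairs coincide, and consist of the one-sided limits of $v$. We say that $v$
\emph{has a shock} if $\abs{\nabla v}(\{v^-<v^+\})>0$.

For a compact interval $I$, let $\nu_I$ be the uniform probability measure on
$I$ (a Dirac mass if $I$ is a point). Given a random field of intervals
$I(t,x)$, we set
\[
 \overline{\psi}(t,x)=\int_\R\psi(x,\xi)\,\nu_{I(t,x)}(d\xi),\qquad
 \bar a=\overline{f'},\qquad \bar b=\overline{\partial_2\sigma}.
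\]
If $I=\{u\}$, then $\bar a=f'(u)$ and $\bar b=\partial_2\sigma(x,u)$. If
$I=[u^-,u^+]$ with $u^-<u^+$, then
\[
 \bar a=\frac{f(u^+)-f(u^-)}{u^+-u^-},\qquad
 \bar b=\frac{\sigma(x,u^+)-\sigma(x,u^-)}{u^+-u^-}.
\]

\begin{definition}[Measure solution]\label{def:sol}
Let $s\in[0,T)$, and let $\mu$ be an $\F_s$-measurable finite measure on $\T$. A
measure solution of
\begin{equation}\label{eq:cont}
 dw+\nabla\cdot(\bar aw)\,dt=w\,\bar b\cdot dW,\qquad w(s)=\mu,
\end{equation}
is a measurable adapted process of finite measures with
$E\int_s^T\norm{w(t)}^2dt<\infty$, such that for every $\varphi\in C^1(\T)$ and
a.a.~$(t,\omega)$,
\[
 \inner{w(t)}{\varphi}=\inner{\mu}{\varphi}
 +\int_s^t\inner{w(r)}{\bar a\cdot\nabla\varphi}dr
 +\int_s^t\inner{w(r)}{\bar b\,\varphi}\cdot dW(r).
\]
\end{definition}

Finally, $\Cl$ denotes the class of continuous functions $\Psi:\T\times\R\to\R$
for which $\partial_2\Psi$ exists and is continuous and bounded. We write
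$\Psi[v]=\int\Psi(x,v(x))\,dx$.

\section{The viscous approximation}\label{sec:Viscous}

In this section $\varepsilon>0$ is fixed, $a=f'(\ue)$, and
$b=\partial_2\sigma(x,\ue)$.

\subsection{The linearized equation}
Consider
\begin{equation}\label{eq:lin}
 dw+\nabla\cdot(aw)\,dt=\varepsilon\Delta w\,dt+w\,b\cdot dW
 +F\,dt+\sum_{k=1}^mG_k\,dW^k .
\end{equation}
Suppose first that $F=G_k=0$. The field
$\Lambda=\int_0^tb\cdot dW-\frac12\int_0^t\abs{b}^2dr$ is continuous in $t$ and
smooth in $x$. The substitution $w=e^\Lambda\tilde w$ gives
\[
 \partial_t\tilde w=e^{-\Lambda}\bigl(\varepsilon\Delta(e^\Lambda\tilde w)
 -\nabla\cdot(ae^\Lambda\tilde w)\bigr),
\]
which is a classical parabolic equation for each $\omega$. Hence the homogeneous
equation has a pathwise defined, $\F_t$-measurable solution operator $K_{s,t}$,
which preserves smoothness, nonnegativity, and strict positivity. By
Proposition~\ref{prop:known}(iii) and uniqueness for \eqref{eq:lin},
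\begin{equation}\label{eq:DK}
 D_s\ue(t)=K_{s,t}\,\sigma(\cdot,\ue(s)),\qquad\text{for a.a.~}s\le t.
\end{equation}
The mass $M=\int w\,dx$ of a nonnegative solution satisfies
$dM=(\int wb\,dx)\cdot dW$, with $\abs{\int wb\,dx}\le CM$. So $M$ is a
martingale and $E[M(t)^2]\le CE[M(s)^2]$. Applying this to the solution starting
from $(1+\abs{\sigma(\cdot,\ue(s))}^2)^{1/2}$, we obtain
\begin{equation}\label{eq:mass}
 E\norm{D_s\ue(t)}_1^2\le C .
\end{equation}

\begin{lemma}[Relative entropy]\label{lem:RE}
Let $\rho>0$ solve \eqref{eq:lin} with $F=G_k=0$, and let $w$ be an
$\R^n$-valued solution of \eqref{eq:lin}. Suppose that $\rho,w,F,G_k$ are
adapted and continuous in time with values in $C^2(\T)$. Set $z=w/\rho$. For any
convex $\eta\in C^2(\R^n)$ there is a continuous local martingale $N$ such that
\[
 d\int\rho\,\eta(z)\,dx\le\int\Bigl(\nabla\eta(z)\cdot F
 +\frac1{2\rho}\sum_k\nabla^2\eta(z)G_k\cdot G_k\Bigr)dx\,dt+dN .
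\]
In particular, if $F=G_k=0$ and $\eta\ge0$, then $E\int\rho\,\eta(z)\,dx$ is
nonincreasing.
\end{lemma}

\begin{proof}
By It\^o's formula for fixed $x$,
\[
 dz+a\cdot\nabla z\,dt
 =\varepsilon\Bigl(\Delta z+2\frac{\nabla\rho}{\rho}\cdot\nabla z\Bigr)dt
 +\frac{F-\sum_kb_kG_k}{\rho}\,dt+\sum_k\frac{G_k}{\rho}\,dW^k .
\]
In the differential of the product $\rho\,\eta(z)$, the cross variation equals
$\sum_kb_k\nabla\eta\cdot G_k\,dt$, and it cancels the term containing $b_kG_k$.
Therefore
\begin{align*}
 d(\rho\eta)+\nabla\cdot(a\rho\eta)\,dt
 &=\varepsilon\Delta(\rho\eta)\,dt
 -\varepsilon\rho\sum_i\nabla^2\eta\,\partial_iz\cdot\partial_iz\,dt\\
 &\quad+\Bigl(\nabla\eta\cdot F+\frac1{2\rho}\sum_k\nabla^2\eta\,G_k\cdot G_k\Bigr)dt
 +\sum_k(\rho\eta\,b_k+\nabla\eta\cdot G_k)\,dW^k .
\end{align*}
Integrate in $x$ and use convexity. All integrands are continuous in $(t,x)$, so
the stochastic Fubini theorem applies after localization. The last claim holds
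because a nonnegative local supermartingale is a supermartingale.
\end{proof}

\subsection{Uniform estimates}
From now on,
\[
 Z=(1,\nabla\ue),\qquad \rho(t)=K_{0,t}\abs{Z(0)} .
\]
Note that $E\int\rho(t)\,dx=\int\abs{Z(0)}dx\le1+\norm{\nabla u^0}$.

\begin{proposition}\label{prop:uniform}
For $2\le p<\infty$, $t\in[0,T]$, and a.a.~$s\le t$,
\begin{equation}\label{eq:Fisher}
 E\int\frac{\abs{Z(t)}^p}{\rho(t)^{p-1}}\,dx\le C_p,\qquad
 E\int\frac{\abs{D_s\ue(t)}^2}{\rho(t)}\,dx\le C .
\end{equation}
Consequently, for all $R>0$,
\begin{gather}
 E\norm{\nabla\ue(t)}_1+E\int\norm{D\ue(t,x)}_H\,dx\le C,\label{eq:BV}\\
 P\Bigl(\sup_{t\le T}\norm{\nabla\ue(t)}_1\ge R\Bigr)\le C/R.\label{eq:max}
\end{gather}
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:visc} in $x$, and inserting the constant $1$ in
\eqref{eq:lin}, we see that $Z$ solves \eqref{eq:lin} with
\begin{equation}\label{eq:sources}
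 F=\bigl(f''(\ue)\cdot\nabla\ue,\,0\bigr),\qquad
 G_k=\bigl(-\partial_2\sigma_k(x,\ue),\,(\nabla_1\sigma_k)(x,\ue)\bigr).
\end{equation}
Thus $\abs{F}+\sum_k\abs{G_k}\le C\abs{Z}$. Set
$Y_p=\int\abs{Z}^p\rho^{1-p}dx$. Lemma~\ref{lem:RE} with $\eta(z)=\abs{z}^p$
gives $dY_p\le C_pY_p\,dt+dN$, so $e^{-C_pt}Y_p$ is a nonnegative
supermartingale. As $Y_p(0)=\int\abs{Z(0)}dx$, the first bound in
\eqref{eq:Fisher} follows.

By \eqref{eq:DK} and Lemma~\ref{lem:RE} with $\eta(z)=\abs{z}^2$,
\[
 E\int\frac{\abs{D_s\ue(t)}^2}{\rho(t)}\,dx
 \le E\int\frac{\abs{\sigma(x,\ue(s))}^2}{\rho(s)}\,dx
 \le\bigl(E\norm{\sigma(\cdot,\ue(s))}_4^4\bigr)^{1/2}\bigl(E\,Y_3(s)\bigr)^{1/2},
\]
where we used $\abs{Z}\ge1$. This is the second bound. Finally,
$\abs{Z}\le\abs{Z}^2/\rho+\rho$ and
$\norm{D\ue}_H\le\norm{D\ue}_H^2/\rho+\rho$. These inequalities give
\eqref{eq:BV}. Together with the maximal inequality for the supermartingales
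$e^{-C_2t}Y_2$ and $\int\rho\,dx$, the first one also gives \eqref{eq:max}.
\end{proof}

To replace $\rho$ by a Malliavin derivative we need a nondegeneracy assumption:
\begin{equation}\label{ass:N}
 \text{there are a unit vector $e\in\R^m$ and $c>0$ with $e\cdot\sigma\ge c$ on $\T\times\R$.}
 \tag{$\mathcal{A}_{\sigma,1}$}
\end{equation}
Whenever \eqref{ass:N} is in force, $h\in H$ denotes the constant function $e$.

\begin{proposition}\label{prop:Harnack}
Suppose \eqref{ass:N} holds and $u^0$ is Lipschitz. Fix $t\in(0,T]$ and set
$w^\varepsilon=D_h\ue(t)$. Then $w^\varepsilon>0$, and for $1<p<\infty$,
\begin{equation}\label{eq:Harnack}
 E\int\frac{\abs{Z(t)}^p}{(w^\varepsilon)^{p-1}}\,dx\le C_{p,t}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $L\ge1$, independent of $\varepsilon$, with $\rho(0)\le L$. For $q\ge3$
set
\[
 \eta(z)=(L^{-1}-z)_+^q,\qquad \phi(s)=E\int\rho(s)\,\eta(1/\rho(s))\,dx .
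\]
Then $\phi(0)=0$, and $0\le\eta\le1$ on $(0,\infty)$. Apply Lemma~\ref{lem:RE}
to $w=1$, whose source terms are the first components in \eqref{eq:sources}. On
$(0,\infty)$ we have $\abs{\eta'}+\eta''\le C\eta^{1-2/q}$. By localization,
H\"older's inequality, and \eqref{eq:Fisher},
\[
 \phi(s)\le C\int_0^sE\int\rho\,\eta(1/\rho)^{1-2/q}
 \Bigl(1+\frac{\abs{Z}^2}{\rho^2}\Bigr)dx\,dr
 \le C\int_0^s\phi(r)^{1-2/q}\,dr .
\]
Since $\phi$ is bounded, taking the supremum over $[0,s]$ yields
$\phi(s)\le Cs^{q/2}$.

Let $Q$ be the finite measure $\rho(t,x)\,dx\,dP$. Lemma~\ref{lem:RE}, applied on
$[s,t]$ to the homogeneous solution $K_{s,\cdot}1$, gives
$\int\eta(K_{s,t}1/\rho(t))\,dQ\le\phi(s)$. For $0<\tau\le t$, Jensen's
inequality then shows that
\[
 \int\eta(y_\tau)\,dQ\le C\tau^{q/2},\qquad
 y_\tau=\frac1{\tau\rho(t)}\int_0^\tau K_{s,t}1\,ds .
\]
By \eqref{eq:DK} and \eqref{ass:N}, $w^\varepsilon/\rho(t)\ge c\tau y_\tau>0$.
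Hence
\[
 Q\Bigl(\frac{w^\varepsilon}{\rho(t)}<\frac{c\tau}{2L}\Bigr)
 \le Q\Bigl(y_\tau<\frac1{2L}\Bigr)\le C\tau^{q/2},\qquad 0<\tau\le t .
\]
As $q$ is arbitrary, all negative moments of $w^\varepsilon/\rho(t)$ under $Q$
are bounded uniformly in $\varepsilon$. The left side of \eqref{eq:Harnack}
equals $\int\abs{Z/\rho}^p(w^\varepsilon/\rho)^{1-p}\,dQ$, so the claim follows
from the Cauchy--Schwarz inequality and \eqref{eq:Fisher}.
\end{proof}

\section{Existence of the Malliavin derivative}\label{sec:Exist}

\begin{theorem}\label{thm:exist}
Suppose \eqref{ass:f} and \eqref{ass:s} hold, and
$u^0\in BV(\T)\cap L^\infty(\T)$. There exist finite $\R^m$-valued measures
$D_su(t)$ on $\T$, $0\le s\le t\le T$, and compact intervals $I(t,x)$, jointly
measurable and adapted in $t$, with
\[
 \sup_{t\le T}\Bigl(E\norm{\nabla u(t)}+\int_0^tE\norm{D_su(t)}^2ds\Bigr)<\infty,
\]
and with the following properties.
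\begin{itemize}
\item[(i)] For every $t$ and $\Psi\in\Cl$, we have $\Psi[u(t)]\in\D^{1,2}$ and
\[
 D_s\Psi[u(t)]=\inner{D_su(t)}{\overline{\partial_2\Psi}(t)},
 \qquad\text{for a.a.~}(s,\omega),\ s\le t.
\]
In particular, $D_s\inner{u(t)}{\varphi}=\inner{D_su(t)}{\varphi}$ for
$\varphi\in C(\T)$. Moreover, $D\Psi[\ue(t)]\rightharpoonup D\Psi[u(t)]$ weakly
in $L^2(\Omega;H)$ as $\varepsilon\downarrow0$.
\item[(ii)] For every $t$, almost surely,
\begin{align*}
 I(t,x)&=[u^-(t,x),u^+(t,x)] &&\text{for $(dx+\abs{\nabla u(t)})$-a.a.~$x$},\\
 I(t,x)&\subset[u_*(t,x),u^*(t,x)] &&\text{for $\abs{D_su(t)}$-a.a.~$x$ and a.a.~$s$}.
\end{align*}
If $d=1$, one may take $I=[u^-,u^+]$ everywhere.
\item[(iii)] For a.a.~$s$ and $1\le k\le m$, the process $t\mapsto D_s^ku(t)$ is
a measure solution of \eqref{eq:cont} with $\mu=\sigma_k(x,u(s,x))\,dx$.
\item[(iv)] For every $t$ and $\theta<1/2$, we have $u(t)\in\D^{\theta,2}(L^2)$.
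\end{itemize}
\end{theorem}

\begin{proof}
We fix $t$ and proceed in six steps.

\emph{Step~1 (convergence at time $t$)}. Compare \eqref{eq:weak} with the weak
form of \eqref{eq:visc}. Proposition~\ref{prop:known}(ii) shows that
$\inner{\ue(t)}{\varphi}\to\inner{u(t)}{\varphi}$ in $L^2(\Omega)$ for smooth
$\varphi$. Hence $J_r\star\ue(t)\to J_r\star u(t)$ in $L^1(\Omega\times\T)$ for
each $r>0$. By \eqref{eq:BV}, $E\norm{\ue(t)-J_r\star\ue(t)}_1\le Cr$. It follows
that $\ue(t)\to u(t)$ in $L^1(\Omega\times\T)$, and so in every $L^p$,
$p<\infty$. By lower semicontinuity, $E\norm{\nabla u(t)}\le C$.

\emph{Step~2 (the derivative of the subgraph)}. For $\Psi\in\Cl$ we have
$\Psi[\ue(t)]\to\Psi[u(t)]$ in $L^2(\Omega)$, and
\[
 \abs{D_s\Psi[\ue(t)]}=\abs{\int\partial_2\Psi(x,\ue(t))\,D_s\ue(t)\,dx}
 \le\norm{\partial_2\Psi}_\infty\norm{D_s\ue(t)}_1 .
\]
By \eqref{eq:mass} and Lemma~\ref{lem:W}(i), $\Psi[u(t)]\in\D^{1,2}$ and the
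derivatives converge weakly. Let $M$ be a weak limit point of
$\norm{D_s\ue(t)}_1$ in $L^2((0,t)\times\Omega)$. Then
\[
 \abs{D_s\Psi[u(t)]}\le M(s)\norm{\partial_2\Psi}_\infty\qquad\text{a.e.}
\]
Thus $D_s\Psi[u(t)]$ depends only on $\psi=\partial_2\Psi$, and it does so
linearly and continuously. Apply the Riesz theorem on a countable dense
$\mathbb{Q}$-linear subspace of $C_0(\T\times\R)$. We obtain $\R^m$-valued
measures $g_s(t)$ on $\T\times\R$, with $\norm{g_s(t)}\le CM(s)$, such that
\begin{equation}\label{eq:kinetic}
 D_s\Psi[u(t)]=\int_{\T\times\R}\partial_2\Psi\,dg_s(t)
\end{equation}
whenever $\partial_2\Psi\in C_0(\T\times\R)$. They are jointly measurable and
adapted if the countably many derivatives are chosen so. For general
$\Psi\in\Cl$, cut off $\partial_2\Psi$ for large $\abs{\xi}$. Dominated
convergence and the closedness of $D$ extend \eqref{eq:kinetic} to $\Cl$. We
define $D_su(t)$ as the $x$-marginal of $g_s(t)$.

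\emph{Step~3 (support)}. Let $B$ be a ball with rational center and radius, let
$q\in\mathbb{Q}$, and let $A$ be the event that $u(t)\le q$ a.e.~in $B$. Take
$\psi\in C_c(B\times(q,\infty))$ and $\Psi=\int_q^\xi\psi\,d\xi'$. Then
$\Psi[u(t)]=0$ on $A$. By Lemma~\ref{lem:W}(ii) and \eqref{eq:kinetic},
$\int\psi\,dg_s(t)=0$ a.e.~on $(0,t)\times A$. So on $A$ the measure $g_s(t)$
vanishes on $B\times(q,\infty)$. The same argument applies to lower bounds.
Taking countable unions, we find that for a.a.~$(s,\omega)$,
\begin{equation}\label{eq:support}
 g_s(t)\text{ is concentrated on }\{(x,\xi):u_*(t,x)\le\xi\le u^*(t,x)\}.
\end{equation}

\emph{Step~4 (the chain rule)}. Let $\{h_j\}$ be an orthonormal basis of $H$.
Set $g_j=\int_0^th_j(s)\cdot g_s(t)\,ds$, and let $w_j$ be its $x$-marginal. Fix
$n$ and write $\omega=(\omega',\lambda)$, with $\lambda\in\R^n$, as in
Lemma~\ref{lem:W}(iv). For fixed $\omega'$ define
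\[
 U(\lambda,x)=u(t,x;\omega',\lambda).
\]
Let $G$ range over a countable family of $C^1$ functions whose derivatives are
the constant $1$ and a dense subset of $C_0(\R)$. Apply Lemma~\ref{lem:W}(iv) and
\eqref{eq:kinetic} to $\Psi=\varphi(x)G(\xi)$, for $\varphi$ in a countable dense
subset of $C(\T)$. For a.a.~$\omega'$ we obtain, in the sense of distributions
on $\R^n\times\T$,
\[
 \partial_{\lambda_j}G(U)=d\lambda\otimes\int_\R G'(\xi)\,g_j(\,\cdot\,,d\xi),
 \qquad
 \nabla_xG(U)=d\lambda\otimes\nabla G(u(t)).
\]
Since $E\norm{g_j}$ and $E\norm{\nabla u(t)}$ are finite, the choice $G'=1$ shows
that $U\in BV_{\mathrm{loc}}(\R^n\times\T)$ for a.a.~$\omega'$.

Let $I^n=[U^-,U^+]$, where the approximate limits are now taken in the variables
$(\lambda,x)$ jointly. Apply Lemma~\ref{lem:BV}(i) to $U$, and use the uniqueness
of disintegration with respect to $\lambda$. For a.a.~$\lambda$ and all $G$ in the
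family,
\[
 \int_\R G'(\xi)\,g_j(\,\cdot\,,d\xi)=\Bigl(\int G'd\nu_{I^n}\Bigr)w_j
 \quad(j\le n),\qquad
 \nabla G(u(t))=\Bigl(\int G'd\nu_{I^n}\Bigr)\nabla u(t).
\]
The first identity says that $g_j(dx,d\xi)=w_j(dx)\,\nu_{I^n(x)}(d\xi)$. Comparing
the second with Lemma~\ref{lem:BV}(i) for $u(t)$ itself, we get
$I^n=[u^-,u^+]$ a.e.~with respect to $\abs{\nabla u(t)}$. This equality also holds
a.e.~with respect to $dx$, where both intervals reduce to $\{u\}$.

These statements hold almost surely for all $n$ at once. Set
$\mu_n=dx+\abs{\nabla u(t)}+\sum_{j\le n}\abs{w_j}$. By uniqueness of
disintegration, $I^{n'}=I^n$ holds $\mu_n$-a.e.~for $n'\ge n$. Take a finite
measure dominating all the $\mu_n$, and set $I(x)=I^n(x)$ for the first $n$ such
that the density of $\mu_n$ is positive at $x$. Elsewhere, set $I(x)=\{0\}$. Then
$g_j=w_j\otimes\nu_I$ for all $j$. Hence, for $\psi\in C_0(\T\times\R)$, the
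square integrable function
\[
 s\longmapsto\int\psi\,dg_s(t)-\inner{D_su(t)}{\overline\psi}
\]
on $(0,t)$ is orthogonal to every $h_j$. We conclude that
\begin{equation}\label{eq:product}
 g_s(t)(dx,d\xi)=D_su(t)(dx)\,\nu_{I(x)}(d\xi),\qquad\text{for a.a.~}s.
\end{equation}
The kernel $\nu_I$ is therefore a disintegration, with respect to $x$, of
\[
 (dx+\abs{\nabla u(t)})\otimes\nu_{[u^-,u^+]}+\int_0^t\abs{g_s(t)}\,ds .
\]
This random measure is jointly measurable and adapted, so $I$ can be chosen in
the same way.

Now (i) follows from \eqref{eq:kinetic} and \eqref{eq:product}, and (ii) from
\eqref{eq:support}. If $d=1$, every jump point is an atom of
$\abs{\nabla u(t)}$, and $u_*=u^*$ at all other points. This proves the last
claim in (ii).

\emph{Step~5 (the equation)}. Both $f(\xi)\cdot\nabla\varphi(x)$ and
$\sigma_l(x,\xi)\varphi(x)$ belong to $\Cl$. So the integrands in \eqref{eq:weak}
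are adapted and bounded in $\D^{1,2}$. Apply $D_s^k$ to \eqref{eq:weak}, using
Lemma~\ref{lem:W}(iii) and (i). For a.a.~$(s,\omega)$ with $s\le t$,
\begin{align*}
 \inner{D^k_su(t)}{\varphi}=\int\sigma_k(x,u(s))\varphi\,dx
 &+\int_s^t\inner{D_s^ku(r)}{\bar a\cdot\nabla\varphi}dr\\
 &+\int_s^t\inner{D_s^ku(r)}{\bar b\,\varphi}\cdot dW(r).
\end{align*}
Fubini's theorem and the separability of $C^1(\T)$ give (iii).

\emph{Step~6 (fractional regularity)}. Let $W_\alpha$ be the rotated Brownian
motion of Lemma~\ref{lem:W}(v). Apply that lemma to $\ue(t,x)$, integrate in
$x$, and use \eqref{eq:BV} and Step~1. This yields
\begin{equation}\label{eq:rotation}
 E\norm{u(t;W_\alpha)-u(t;W)}_1\le C\alpha .
\end{equation}
Since $u(t)\in L^p(\Omega\times\T)$ for all finite $p$, interpolation gives, for
every $\kappa\in(0,1)$,
\[
 2\sum_n(1-\cos^n\alpha)\,E\norm{\Pi_nu(t)}_2^2
 =E\norm{u(t;W_\alpha)-u(t;W)}_2^2\le C_\kappa\alpha^\kappa .
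\]
Take $\alpha=N^{-1/2}$. Then $\cos^n\alpha\le e^{-1/2}$ for $n\ge N$, and so
\begin{equation}\label{eq:chaos}
 \sum_{n\ge N}E\norm{\Pi_nu(t)}_2^2\le C_\kappa N^{-\kappa/2}.
\end{equation}
Summation over dyadic blocks proves (iv).
\end{proof}

\begin{remark}
By \eqref{eq:BV}, Step~1, and Fatou's lemma, for a.a.~$x$ the random variable
$u(t,x)$ is an $L^2(\Omega)$-limit of variables $F_n\in\D^{1,2}$ with
$\sup_nE\norm{DF_n}_H<\infty$. In other words, $u(t,x)$ has bounded variation on
Wiener space in the sense of \cite{FH,AMMP}.
\end{remark}

\section{Shocks and regularity}\label{sec:Reg}

For nondegenerate noise, the Malliavin derivative detects every singularity of
the solution in space.

\begin{theorem}\label{thm:reg}
Suppose \eqref{ass:f}, \eqref{ass:s}, and \eqref{ass:N} hold, and $u^0$ is
Lipschitz. Fix $t\in(0,T]$, and let $w=\int_0^te\cdot D_su(t)\,ds$.
\begin{itemize}
\item[(i)] Almost surely, $w$ is a nonnegative measure and
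\[
 (dx,\nabla u(t))=z\,w,\qquad\text{where }E\int\abs{z}^pdw<\infty
 \text{ for all }p<\infty .
\]
In particular, if $u(t)\in\D^{1,2}(L^2)$, or more generally if $w$ is almost
surely absolutely continuous, then $u(t)\in W^{1,1}(\T)$ almost surely.
\item[(ii)] If $u(t)$ has a shock with positive probability, then
\[
 u(t)\in\D^{\theta,2}(L^2)\quad\Longleftrightarrow\quad\theta<\tfrac12 .
\]
\item[(iii)] The function $\mathcal P(x,\xi)=P(u(t,x)>\xi)$ satisfies
\[
 \nabla_{x,\xi}\mathcal P\in L^p(\T\times\R),\qquad 1<p<\infty,
\]
and so it has a version that is H\"older continuous of every order below one.
The measure $E\abs{\nabla u(t)}$ has a density in $L^p(\T)$ for all $p<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $1<p<\infty$ and $p'=p/(p-1)$. By H\"older's inequality and
Proposition~\ref{prop:Harnack}, every bounded random field $\zeta$ satisfies
\begin{equation}\label{eq:Holder}
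 E\int\abs{\zeta}\abs{Z(t)}\,dx
 \le C\Bigl(E\int\abs{\zeta}^{p'}w^\varepsilon\,dx\Bigr)^{1/p'} .
\end{equation}

\emph{Step~1 (domination)}. By Theorem~\ref{thm:exist}(i),
$\inner{w^\varepsilon}{\varphi}\rightharpoonup\inner{w}{\varphi}$ in
$L^2(\Omega)$ for $\varphi\in C(\T)$. Hence $w\ge0$. Take
$\zeta=\sum_i\mathbf 1_{A_i}\varphi_i$, a finite sum with disjoint events $A_i$
and $\varphi_i\in C^\infty(\T;\R^{1+d})$. Letting $\varepsilon\downarrow0$ in
\eqref{eq:Holder}, we get
\[
 \abs{E\inner{(dx,\nabla u(t))}{\zeta}}
 \le C\Bigl(E\int\abs{\zeta}^{p'}dw\Bigr)^{1/p'} .
\]
Such fields are dense in $L^{p'}$ of any finite measure on $\Omega\times\T$. So
the inequality holds for all bounded measurable $\zeta$, and (i) follows by
duality.

\emph{Step~2 (the exponent $1/2$)}. By Theorem~\ref{thm:exist}(iv), it remains to
exclude $\theta=1/2$. Return to Step~4 of the proof of Theorem~\ref{thm:exist},
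with $n=1$ and $h_1=h/\norm{h}_H$. With positive probability,
$\abs{\nabla u(t)}$ charges the set $\{x:U^-(\lambda,x)<U^+(\lambda,x)\}$. By
(i), so does $w$. Since $\partial_\lambda U=d\lambda\otimes w/\norm{h}_H$, the
measure $\partial_\lambda U$ charges $\{U^-<U^+\}$ for a set of $\omega'$ of
positive probability. By Lemma~\ref{lem:BV}(ii), the function
$\lambda\mapsto U(\lambda,x)$ has a jump for a set of $(\omega',x)$ of positive
measure. Such a function is not in $H^{1/2}_{\mathrm{loc}}(\R)$, because its
Gagliardo integral diverges at the jump.

Suppose that $u(t)\in\D^{1/2,2}(L^2)$. Let $c_k(\omega',x)$ be the coefficients of
$U(\cdot,x)$ in the orthonormal Hermite basis. The component of degree $k$ in
$\lambda$ of an element of the $n$-th chaos vanishes if $k>n$. Therefore
\[
 E\int\sum_k(1+k)^{1/2}c_k^2\,dx\le\sum_n(1+n)^{1/2}E\norm{\Pi_nu(t)}_2^2<\infty .
\]
Multiplication by a smooth cutoff maps the space
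$\{\sum_k(1+k)^\theta c_k^2<\infty\}$ boundedly into $H^\theta(\R)$ for
$\theta=0,1$, and hence for $\theta=1/2$ by interpolation. Thus
$U(\cdot,x)\in H^{1/2}_{\mathrm{loc}}(\R)$ for a.a.~$(\omega',x)$, which is a
contradiction.

\emph{Step~3 (the one-point law)}. Let
$\mathcal P^\varepsilon(x,\xi)=P(\ue(t,x)>\xi)$ and
$\psi\in C_c^\infty(\T\times\R)$. Then
\[
 \iint\mathcal P^\varepsilon\,(\partial_\xi\psi,-\nabla_x\psi)\,dx\,d\xi
 =E\int\psi(x,\ue(t))\,Z(t)\,dx .
\]
Set $\Psi(x,\xi)=\int_{-\infty}^\xi\abs{\psi(x,\xi')}^{p'}d\xi'$, and note that
$0\le\Psi[v]\le\norm{\psi}_{p'}^{p'}$ for every $v$. By \eqref{eq:IBP},
\[
 E\int\abs{\psi(x,\ue(t))}^{p'}w^\varepsilon\,dx
 =E\bigl[W(h)\,\Psi[\ue(t)]\bigr]\le\sqrt T\norm{\psi}_{p'}^{p'} .
\]
Together with \eqref{eq:Holder}, this bounds
$\nabla_{x,\xi}\mathcal P^\varepsilon$ in $L^p(\T\times\R)$. As
$\mathcal P^\varepsilon\to\mathcal P$ in $L^1_{\mathrm{loc}}$, the same bound holds
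for $\mathcal P$, and Morrey's inequality gives the H\"older continuity.

Finally, let $0\le\varphi\in C(\T)$ and $1<q<\infty$. By (i) and \eqref{eq:IBP},
\[
 E\inner{\abs{\nabla u(t)}}{\varphi}
 \le C\bigl(E\bigl[W(h)\langle u(t),\varphi^{p'}\rangle\bigr]\bigr)^{1/p'}
 \le C_{p,q}\norm{\varphi}_{p'q'} .
\]
The exponent $p'q'$ can be taken arbitrarily close to $1$, which completes the
proof.
\end{proof}

\begin{remark}
The hypothesis of (ii) is not vacuous. Take $d=m=1$, $\sigma=1$,
$u^0=\sin2\pi x$, and $f(\xi)=\xi^2/2$ for $\abs{\xi}\le3$. On the event
$\sup_{t\le T}\abs{W(t)}\le1$ the solution is given by the formula preceding
\eqref{eq:example}, so it has a shock for $t>1/(2\pi)$. Thus smooth data and
coefficients can produce entropy solutions outside $\D^{1,2}(L^2)$. In
particular, the $L^2$ estimates for $D\ue$ in \cite[Proposition~3.7]{KS} cannot
be made uniform in $\varepsilon$. The weighted estimate \eqref{eq:Fisher} takes
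their place.
\end{remark}

\begin{remark}
Truncated Wiener chaos expansions are used to compute randomly forced flows
\cite{HLRZ}. By \eqref{eq:chaos}, the error of the truncation at order $N$ is
$O(N^{-1/4+\delta})$ in $L^2(\Omega\times\T)$ for every $\delta>0$. In the
situation of (ii), it is not $O(N^{-1/4-\delta})$ for any $\delta>0$.
\end{remark}

\section{Uniqueness for the continuity equation}\label{sec:Uniq}

In this section $d=1$ and $I=[u^-,u^+]$. We identify functions on the circle
with periodic functions on $\R$. Following Dafermos \cite{Dafermos}, a
\emph{generalized characteristic} is a Lipschitz curve $X$ with
$\dot X(t)\in f'(I(t,X(t)))$ for a.a.~$t$.

\begin{theorem}\label{thm:uniq}
Suppose \eqref{ass:f} and \eqref{ass:s} hold, $d=1$, $f''>0$, and $u^0$ is
Lipschitz. Almost surely, exactly one forward generalized characteristic
$t\mapsto X_{s,t}(y)$ starts from each point $(s,y)$. Every nonnegative measure
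solution of \eqref{eq:cont} is given by
\begin{equation}\label{eq:FK}
 \inner{w(t)}{\varphi}=\int\varphi(X_{s,t}(y))\,\Ex_{s,t}(y)\,\mu(dy),
\end{equation}
where
\[
 \Ex_{s,t}(y)=\exp\Bigl(\int_s^t\bar b(r,X_{s,r}(y))\cdot dW(r)
 -\frac12\int_s^t\abs{\bar b(r,X_{s,r}(y))}^2dr\Bigr).
\]
If $e\in\R^m$ satisfies $e\cdot\sigma\ge0$, then for a.a.~$s$ the process
$e\cdot D_su$ is the unique nonnegative measure solution with
$\mu=e\cdot\sigma(x,u(s))\,dx$.
\end{theorem}

If $\sigma$ is bounded and satisfies \eqref{ass:N}, such vectors $e$ span $\R^m$.
By linearity, \eqref{eq:FK} then represents every component of $D_su$. The proof
of the theorem relies on the following substitute for Oleinik's inequality.

\begin{lemma}\label{lem:Oleinik}
In the setting of Theorem~\ref{thm:uniq}, almost surely there exist $\kappa>0$
and a function $\zeta\ge0$ such that $\partial_xu\le\zeta$ in the sense of
distributions and $\int_0^T\int e^{\kappa\zeta}\,dx\,dt<\infty$.
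\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\norm{\ue(t)}_\infty\ge R\}\wedge T$. We have
$\norm{\ue}_\infty\le\abs{\int\ue dx}+\norm{\partial_x\ue}_1$, and $\int\ue dx$ is
a martingale that is bounded in $L^2(\Omega)$. So \eqref{eq:max} gives
$P(\tau<T)\le C/R$.

Set $v=(\partial_x\ue)_+$, and let $p\ge3$. Before time $\tau$ we have
$f''(\ue)\ge c_R>0$. It\^o's formula and integration by parts yield
\[
 d\int v^p\,dx\le(p-1)\int\bigl(-c_Rv^{p+1}+Cp\,v^{p-2}(1+v^2)\bigr)dx\,dt+dN,
\]
where $N$ is a local martingale and $C$ does not depend on $p$. By distinguishing
whether or not $v\ge\max(1,4Cp/c_R)$, we see that
\[
 Cp\,v^{p-2}(1+v^2)\le\tfrac12c_Rv^{p+1}+(C_Rp)^{p+1}.
\]
Since $v(0)\le\norm{\partial_xu^0}_\infty$, it follows that
$E\int_0^\tau\int v^{p+1}dx\,dt\le(C_Rp)^{p+1}$, with a larger $C_R$. Summing the
exponential series, we find $\kappa=\kappa_R>0$ such that
$E\int_0^\tau\int e^{\kappa v}dx\,dt\le C_R$. Hence
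$\mathcal I^\varepsilon=\int_0^T\int e^{\kappa v}dx\,dt$ satisfies
\[
 P(\mathcal I^\varepsilon>M)\le C/R+C_R/M,\qquad M>0 .
\]
Choose a sequence along which $\ue\to u$ in $L^1((0,T)\times\mathbb{T}^1)$ almost
surely. By Fatou's lemma, $\liminf\mathcal I^\varepsilon<\infty$ with probability
at least $1-C/R$. On this event, let $\zeta$ be a weak $L^2$ limit of $v$ along
a subsequence on which $\mathcal I^\varepsilon$ is bounded. It has the required
properties, by convexity. As $R$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
The last assertion follows from the others and Theorem~\ref{thm:exist}(iii),
because $e\cdot D_su\ge0$ by \eqref{eq:DK} and weak convergence.

\emph{Step~1 (characteristics)}. The map $x\mapsto f'(I(t,x))$ is bounded, upper
semicontinuous, and interval-valued, so characteristics exist \cite{Filippov}.
Let $\kappa,\zeta$ be as in Lemma~\ref{lem:Oleinik}, and set
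$\Gamma(t)=\int e^{\kappa\zeta(t)}dx\ge1$. For a.a.~$t$, all $0<r\le1$,
$\xi\in I(t,x)$, and $\xi'\in I(t,x+r)$, Jensen's inequality gives
\[
 f'(\xi')-f'(\xi)\le\norm{f''}_\infty\int_x^{x+r}\zeta(t,y)\,dy
 \le\frac{\norm{f''}_\infty}{\kappa}\,r\log\frac{\Gamma(t)}{r}.
\]
Let $r(t)$ be the distance between two characteristics. While $0<r\le1$, the
function $\ell=\log(1/r)$ satisfies
$\dot\ell\ge-C_\kappa(\ell+\log\Gamma)$, and $\log\Gamma\in L^1(0,T)$. By
Gr\"onwall's inequality, $\ell$ cannot blow up backward in time. This proves
forward uniqueness. It follows that $X_{s,t}(y)$ is continuous in $y$ and adapted.

\emph{Step~2 (regularization)}. Let $w\ge0$ be a measure solution. The right side
of the identity in Definition~\ref{def:sol} provides a weakly continuous version
of $w$. Its mass is $\norm{\mu}$ times a stochastic exponential with bounded
integrand. By conditioning on $\{\mu\ne0\}$ and normalizing, we may assume that
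$\mu$ is a probability measure.

Let $\gamma_\delta$ be the periodized Gaussian density of variance $\delta$, and
set
\[
 w^\delta=\gamma_\delta\star w>0,\qquad
 a^\delta=\frac{\gamma_\delta\star(\bar aw)}{w^\delta},\qquad
 b^\delta=\frac{\gamma_\delta\star(\bar bw)}{w^\delta}.
\]
The fields $a^\delta,b^\delta$ are adapted and bounded uniformly in $\delta$. For
fixed $\delta$, their $x$-derivatives are bounded as well. Moreover,
\[
 dw^\delta+\partial_x(a^\delta w^\delta)\,dt=w^\delta b^\delta\cdot dW .
\]
Let $X^\delta_t(y)$ be the flow of $a^\delta$ starting at time $s$, and let
$\Ex^\delta_t(y)$ be the stochastic exponential of
$\int_s^tb^\delta(r,X^\delta_r(y))\cdot dW$. By the It\^o--Wentzell formula,
$w^\delta(t,X_t^\delta)\,\partial_yX^\delta_t=w^\delta(s)\,\Ex^\delta_t$. Hence
\begin{equation}\label{eq:FKdelta}
 \inner{w^\delta(t)}{\varphi}
 =\int\varphi(X^\delta_t(y))\,\Ex^\delta_t(y)\,(\gamma_\delta\star\mu)(y)\,dy .
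\end{equation}

Enlarge the probability space by a point $y$ with conditional law $\mu$, and by
an independent standard Gaussian variable $n$. Denote the new expectation by
$\mathbf E$. From now on $X^\delta,\Ex^\delta$ are evaluated at
$y+\sqrt\delta\,n$, and $X=X_{s,\cdot}$, $\Ex=\Ex_{s,\cdot}$ at $y$. All moments of
$\Ex^\delta_t$ and $1/\Ex^\delta_t$ are bounded uniformly in $\delta$. By
\eqref{eq:FKdelta} and the Cauchy--Schwarz inequality, every bounded random
field $\Theta\ge0$ satisfies
\begin{equation}\label{eq:transfer}
 \mathbf E\int_s^T\Theta(t,X^\delta_t)\,dt
 \le C\norm{\Theta}_\infty^{1/2}
 \Bigl(E\int_s^T\inner{w^\delta(t)}{\Theta(t)}dt\Bigr)^{1/2}.
\end{equation}

\emph{Step~3 (convergence of the curves)}. For $r>0$, let $A_r(t,x)$ be the
closed convex hull of $\{\bar a(t,x'):\abs{x'-x}\le r\}$. Then
$\bigcap_rA_r(t,x)=f'(I(t,x))$. Take $\Theta=\operatorname{dist}(a^\delta,A_r)$.
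By Jensen's inequality,
\[
 \inner{w^\delta(t)}{\Theta(t)}
 \le2\norm{f'}_\infty\norm{w(t)}\int_{\abs{x}>r}\gamma_\delta\,dx .
\]
So by \eqref{eq:transfer},
$\int_s^T\operatorname{dist}(\dot X^\delta_t,A_r(t,X^\delta_t))\,dt\to0$ in mean.
Any sequence $\delta\downarrow0$ has a subsequence along which this holds almost
surely for all rational $r$. The curves $X^\delta$ are uniformly Lipschitz. By
convexity, each limit curve $Y$ satisfies $\dot Y\in A_{2r}(t,Y)$ for all $r$, so
it is a generalized characteristic starting from $(s,y)$. By Step~1,
$X^\delta\to X$ uniformly on $[s,T]$, in probability.

\emph{Step~4 (convergence of the weights)}. Let $\beta(t,x,\omega)$ be measurable
and continuous in $x$, with $\abs{\beta}\le\norm{\partial_2\sigma}_\infty$. By
Jensen's inequality,
\[
 \int\abs{b^\delta-\beta}^2w^\delta\,dx
 \le\iint\abs{\bar b(x')-\beta(x)}^2\gamma_\delta(x-x')\,w(dx')\,dx
 \longrightarrow\int\abs{\bar b-\beta}^2dw .
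\]
Step~3 shows that $\beta(t,X^\delta_t)\to\beta(t,X_t)$. With \eqref{eq:transfer}
and dominated convergence, we obtain
\begin{multline*}
 \limsup_{\delta\downarrow0}\mathbf E\int_s^T
 \abs{b^\delta(t,X^\delta_t)-\bar b(t,X_t)}^2dt\\
 \le C\Bigl(E\int_s^T\!\!\int\abs{\bar b-\beta}^2dw\,dt\Bigr)^{1/2}
 +C\,\mathbf E\int_s^T\abs{\bar b-\beta}^2(t,X_t)\,dt .
\end{multline*}
The right side can be made arbitrarily small, since $\bar b$ can be approximated
by such fields $\beta$ in $L^2$ of any finite measure in $(t,x,\omega)$. By the
It\^o isometry, $\Ex^\delta_t\to\Ex_t$ in probability, and by the moment bounds
also in mean. Letting $\delta\downarrow0$ in \eqref{eq:FKdelta} gives
\eqref{eq:FK}.
\end{proof}

\section{Appendix}\label{sec:App}

\subsection{Functions of bounded variation}
The first statement below is Vol'pert's chain rule \cite{Volpert}. See
\cite[Theorems~3.96 and~3.108]{AFP} for both parts.

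\begin{lemma}\label{lem:BV}
Let $U\in BV_{\mathrm{loc}}(\R^N)$, with approximate limits $U^-\le U^+$. These
are finite a.e.~with respect to $dx+\abs{\nabla U}$.
\begin{itemize}
\item[(i)] If $G\in C^1(\R)$ is Lipschitz, then
$\nabla G(U)=\bigl(\int G'\,d\nu_{[U^-,U^+]}\bigr)\nabla U$.
\item[(ii)] Almost all restrictions of $U$ to lines parallel to the first axis
are locally of bounded variation. The measure $\partial_1U$, restricted to
$\{U^-<U^+\}$, is the integral over these lines of the jump parts of their
derivatives.
\end{itemize}
\end{lemma}

\subsection{Calculus on Wiener space}

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(i)] If $F_n\to F$ in $L^2(\Omega)$ and $\sup_nE\norm{DF_n}_H^2<\infty$,
then $F\in\D^{1,2}$ and $DF_n\rightharpoonup DF$ in $L^2(\Omega;H)$.
\item[(ii)] If $F\in\D^{1,2}$ vanishes on an event $A$, then $DF=0$ almost surely
on $A$.
\item[(iii)] If $v\in L^2([0,T];\D^{1,2})$ is adapted and $\R^m$-valued, then
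$\int_0^tv\cdot dW\in\D^{1,2}$, and for a.a.~$s\le t$,
\[
 D_s^k\int_0^tv\cdot dW=v_k(s)+\int_s^tD^k_sv(r)\cdot dW(r).
\]
\item[(iv)] Let $h_1,\dots,h_n\in H$ be orthonormal, $\lambda_j=W(h_j)$, and
$\omega'=\omega-\sum_j\lambda_j\int_0^\cdot h_j\,dr$. Then $\lambda$ is a standard
Gaussian vector independent of $\omega'$. If $F\in\D^{1,2}$, then for
a.a.~$\omega'$ we have $F(\omega',\cdot)\in W^{1,2}_{\mathrm{loc}}(\R^n)$ and
$\partial_{\lambda_j}F=D_{h_j}F$.
\item[(v)] Let $\tilde W$ be an independent copy of $W$, and
$W_\alpha=W\cos\alpha+\tilde W\sin\alpha$ for $0\le\alpha\le\pi/2$. Then
\begin{align*}
 E\abs{F(W_\alpha)-F(W)}&\le\alpha\,E\norm{DF}_H, &&F\in\D^{1,2},\\
 E\abs{F(W_\alpha)-F(W)}^2&=2\sum_n(1-\cos^n\alpha)\,E\abs{\Pi_nF}^2,
 &&F\in L^2(\Omega).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are Lemma~1.2.3, Proposition~1.3.16, and Lemma~1.3.4 of
\cite{Nualart}. Part (iv) is clear for smooth random variables, and it extends to
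$\D^{1,2}$ by closure. The identity in (v) is Mehler's formula. The inequality is
the argument of Maurey and Pisier \cite{Pisier}. For smooth $F$, the derivative
of $F(W_\alpha)$ in $\alpha$ is, conditionally on $W_\alpha$, a centered Gaussian
variable with variance $\norm{DF(W_\alpha)}_H^2$. Integrate in $\alpha$ and pass
to the closure.
\end{proof}

\end{document}
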